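# The Picard number of a toric Fano manifold that is not a product

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a toric Fano manifold of dimension $d\ge3$ that is not a product has Picard number at most $4d/3+1$, and we determine the equality case. This proves two conjectures of Assarf and Nill and the splitting conjecture of Assarf, Joswig and Paffenholz. The proof combines Øbro's special facets with an induction over marked polytopes.

## 1. Introduction

A *smooth Fano $d$-polytope* is a lattice polytope $P\subset\mathbb R^d$ with $0$ in its interior, such that the vertices of each facet form a basis of $\mathbb Z^d$. These polytopes correspond to toric Fano manifolds. If $V$ is the vertex set, the Picard number is $\rho=|V|-d$. Products of manifolds correspond to free sums of polytopes, and we call $P$ *indecomposable* if it is not a free sum. The *hexagon*, with vertices $\pm e,\pm f,\pm(f-e)$, corresponds to the del Pezzo surface $S_3$ of degree six.

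**Previous results.** Casagrande [C1] proved that $\rho\le 2d$, with equality only for $S_3^{d/2}$. He and Nill [HN] recently extended this to all Gorenstein toric Fano varieties. The manifolds with $\rho=2d-1$ and $\rho=2d-2$ were classified in [Ø2] and [AJP].

Assarf, Joswig and Paffenholz [AJP, Conjecture 9] conjectured that a toric Fano manifold with $\rho=2d-k$ has the form $S_3^j\times Y$ with $\dim Y\le 3k$. To my knowledge the best result so far is that of Assarf and Nill [AN], who proved $\dim Y\le 15k^2+37k+1$ and described a linear bound as a hard open problem. For manifolds that are not products, their theorem improves $2d$ only by a term of order $\sqrt d$. They conjectured the sharp bounds in Theorems A and B below and verified them for $d\le9$.

**New results.** For $m\ge1$ and $0\le a\le m$, define $P_{m,a}$ in the lattice $\mathbb Z^m\oplus(\mathbb Z^2)^a$ as follows. Its vertices are a basis $u_1,\dots,u_m$ of $\mathbb Z^m$, the vertices of a hexagon in each copy of $\mathbb Z^2$, and the point $u_0$ given by
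$$u_0+u_1+\dots+u_m=p_1+\dots+p_a,\tag{1}$$
where $p_j$ is a vertex of the $j$-th hexagon. Let $X_m$ be the manifold of $P_{m,m}$. It is an $S_3^m$-bundle over $\mathbb P^m$, with $d=3m$ and $\rho=4m+1$.

**Theorem A.** *Let $X\not\cong S_3$ be a toric Fano manifold of dimension $d\ge1$ that is not a product of lower-dimensional toric Fano manifolds. Then $\rho\le 4d/3+1$, with equality if and only if $X\cong X_m$ for some $m$.*

**Theorem B.** *A toric Fano $d$-fold with no factor $S_3$ has $\rho\le5d/3$, with equality exactly for the powers of $X_1$. Hence every toric Fano $d$-fold with $\rho=2d-k$ is isomorphic to $S_3^j\times Y$ with $\dim Y\le3k$.*

**Theorem C.** *If $X$ is as in Theorem A, $d\ge6$ and $\rho>4d/3$, then $X$ is a toric $S_3$-bundle.*

**Method.** Following Øbro [Ø1], a facet is *special* if its cone contains the sum of all vertices. A special facet gives a lower bound for $4d-3\rho$ as a sum of local terms. We choose an extremal special facet and show that the negative terms are always compensated, except in four situations. In those we pass to a smaller polytope, and a *marking* records the twisting that would otherwise be lost.

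## 2. Relations and markings

### Flips

We identify faces with their vertex sets. A *relation* is an element $r=\sum_v r(v)[v]\in\mathbb Z^V$ with $\sum_v r(v)v=0$. Its degree is $\deg r=\sum_v r(v)$. The relations form a lattice $R=R(P)$ of rank $\rho$, and $R$ determines $P$. The polytope is decomposable exactly when there is a nonempty $W\subsetneq V$ such that the restriction of every relation to $W$ is a relation.

A facet $F$ gives coordinates $x=\sum_{e\in F}x_e e$. The *support* of $x$ is $\{e:x_e\ne0\}$. For $x\in V$ put
$$r_x^F=[x]-\sum_{e\in F}x_e[e].$$
We call $\deg r_x^F=1-\sum_e x_e$ the *degree of $x$ in $F$*. A vertex outside $F$ has positive degree and has a negative coordinate. The $r_x^F$ with $x\notin F$ form a basis of $R$, dual to the forms $r\mapsto r(x)$.

*Flipping* $e\in F$ means passing to the other facet $F_e$ that contains $F\setminus\{e\}$. Its new vertex $v=o_F(e)$ is *opposite* to $e$. Both facets are bases, so $v_e=-1$, and for every vertex $x$ we have
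$$x=-x_e\,v+\sum_{c\ne e}(x_c+x_ev_c)\,c,\qquad r_x^F=r_x^{F_e}-x_e\,r_v^F.\tag{2}$$
We often use the fact that a flip outside the support of $x$ changes neither its coordinates nor its relation.

The relations $r^F_{o_F(e)}$ are the *wall relations*. We use one standard fact: a smooth complete fan is the face fan of a smooth Fano polytope if and only if all its wall relations have positive degree. This is the toric Kleiman criterion for $-K$; see [CLS, Chapter 6].

For $P_{m,a}$, take the cones spanned by all but one of the $u_i$ and an edge of each hexagon. The criterion shows that $P_{m,a}$ is smooth Fano. Its relation lattice is generated by the degree-one wall relations of the hexagons and the wall relation $r_0$ given by (1), of degree $m+1-a$. These are minimal dependences linking all the vertices, so $P_{m,a}$ is indecomposable.

### Markings

A *marking* of $P$ is a list of nonzero linear forms $\lambda_1,\dots,\lambda_h:R\to\mathbb Q$, called marks, such that
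$$\ell(r):=\deg r-\#\{j:\lambda_j(r)\ne0\}$$
is positive on every wall relation. The list may be empty or contain repetitions. Put
$$T(P)=4d-3\rho-4h.$$
We will prove the following strengthening of Theorem A.

**Theorem D.** *Let $P$ be an indecomposable marked smooth Fano polytope other than the hexagon. Then $T(P)\ge-3$. If equality holds, then $P\cong P_{m,a}$ and $h=m-a$ for some $m,a$.*

All marks vanish on wall relations of degree one. For the hexagon and the pentagon such relations generate $R$. So these two polytopes have $h=0$, and $T=-4$ and $T=-1$ respectively.

Let $M$ be the monoid generated by the wall relations. A nonzero element of $M$ is *irreducible* if it is not a sum of two nonzero elements of $M$. Since $\ell(r+r')\ge\ell(r)+\ell(r')$, the function $\ell$ is positive on $M\setminus\{0\}$, and elements of $M$ with $\ell=1$ are irreducible. Write $\ell_x^F=\ell(r_x^F)$. We omit $F$ when it is understood.

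The next lemma is a form of [Ø1, Lemma 2.2]; for part (b) compare [C2].

**Lemma 1.** *Let $x\in V\setminus F$.*

*(a) We have $r_x\in M$. If $x_e<0$ and $x\ne o(e)$, then*
$$\ell_x\ge|x_e|\,\ell_{o(e)}+\ell_x^{F_e}\ge|x_e|\,\ell_{o(e)}+1,$$
*and likewise for degrees. In particular, $x_e\le-2$ implies $\ell_x\ge3$.*

*(b) If $r_x$ is irreducible, then $x=o(e)$ and $x_e=-1$ whenever $x_e<0$. Hence all coefficients of an irreducible relation are at most $1$.*

*Proof.* By (2), flipping a negative coordinate lowers the degree of $x$. Induction on the degree gives $r_x\in M$. The other claims follow from (2), since an irreducible relation is a wall relation. ∎

The following lemma is well known.

**Lemma 2.** *Let $x\ne v$ be vertices with $x+v\ne0$. Either $\{x,v\}$ is a face or $x+v\in V$, but not both. In the second case $[x]+[v]-[x+v]\in M$. If two different pairs of vertices have the same nonzero sum, this sum is a vertex.*

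*Proof.* Take a facet $F$ whose cone contains $x+v$. If the coordinate sum of $x+v$ is $2$, then $x,v\in F$. Otherwise it is $1$. Then $x+v\in F$ and, say, $x\in F$, so the relation is $r_v^F$. The rest holds because a point lies in the relative interior of only one cone of the fan. ∎

Call $y$ a *leader* in $F$ if $\ell_y=1$. Every vertex of degree one is a leader. The *block* of $y$ is $B_y=\{e:y_e<0\}$, and its set of *targets* is $A_y=\{f:y_f>0\}$. By Lemma 1, $y$ is opposite to each element of its block. Hence distinct leaders have disjoint blocks, and $|A_y|\le|B_y|$. A vertex $x\ne y$ *touches* $y$ if it is negative somewhere on $B_y$. Such an $x$ is not a leader.

Part (c) of the next lemma extends [Ø2, Lemma 5].

**Lemma 3.** *Suppose $x$ touches the leader $y$ at $e\in B_y$, and $x_c<0$.*

*(a) If $c\in A_y$, then $\ell_x\ge4$.*

*(b) If $v=o(c)\notin\{x,y\}$ and $v_e\ge0$, then $\ell_x\ge\min(\ell_v+2,4)$.*

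*(c) A vertex with $\ell_x\le2$ touches at most one leader.*

*Proof.* (a) After flipping $e$, the $c$-coordinate of $x$ is at most $-2$. Apply Lemma 1(a).

(b) By (a) we may assume $y_c=0$. After flipping $c$, the vertex $x$ still touches the leader $y$, so $\ell_x^{F_c}\ge2$.

(c) This is (b) with $\ell_v=1$. ∎

## 3. Four reductions

We prove Theorem D by induction on $d$. Let $P$ be indecomposable and marked.

For a face $\sigma$, project the facets containing $\sigma$ along the span of $\sigma$. This gives a smooth complete fan $P/\sigma$. Its rays correspond to the vertices $v\notin\sigma$ for which $\sigma\cup\{v\}$ is a face. A relation of $P/\sigma$ lifts uniquely to a relation $r$ of $P$ by adding terms from $\sigma$, and its degree in $P/\sigma$ is $\deg r-\sum_{v\in\sigma}r(v)$. Wall relations lift to wall relations.

If a marked polytope is a free sum, we *distribute* its marks by assigning each to one summand on which it is nonzero. This gives markings of the summands.

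### (R1) A segment or hexagon fibre

*Suppose that $\ell([x]+[-x])=1$ for some vertices $\pm x$, or that some facet contains $e,f$ with $-e,-f,\pm(f-e)\in V$.*

Let $Z$ be this segment or hexagon. If $P=Z$ is the segment $P_{1,0}$, then $h\le1$ and Theorem D holds. So assume $P\ne Z$.

By Lemma 1(b), if a facet of $P$ contains a facet of $Z$, flipping a vertex of the latter performs the corresponding flip in $Z$. All facets are connected by flips. So the facets of $P$ are the sets $\sigma\cup\kappa$, where $\sigma$ is any facet of $Z$ and $\kappa$ runs over a fixed family. Thus the manifold is a toric bundle with fibre given by $Z$ (compare [C3]), and $Y=P/\sigma$ does not depend on $\sigma$.

For $\bar r\in R(Y)$, put $\tau(\bar r)=\sum_v\bar r(v)v\in\operatorname{span}Z$. Choose $\sigma$ so that its cone contains $\tau(\bar r)$, and let $\|\tau(\bar r)\|$ be the coordinate sum of $\tau(\bar r)$ in $\sigma$. The corresponding lift $r$ satisfies
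$$\deg r=\deg\bar r-\|\tau(\bar r)\|.\tag{3}$$
Hence $Y$ is smooth Fano. Let $Y_1,\dots,Y_t$ be its indecomposable summands. The map $\tau$ is nonzero on each $R(Y_i)$, because otherwise the vertices of $Y_i$ would split off from $P$.

The marks that are nonzero on $R(Z)$ form a marking of $Z$. The others descend to $Y$, and we distribute them. By (3), each $Y_i$ admits one further mark, namely a nonzero form that factors through $\tau$. In particular no $Y_i$ is the hexagon. By induction,
$$T(P)=T(Z)+\sum_i\bigl(T(Y_i)+4\bigr)\ge-4+t\ge-3.$$

If equality holds, then $Z$ is a hexagon, $Y\cong P_{m,a}$ and $h+1=m-a$. By (3), $\tau$ vanishes on the hexagon relations of $Y$. So do the marks. Hence $\tau$ and all the marks are nonzero on $r_0$, and
$$1\le m+1-a-\|\tau(r_0)\|-h=2-\|\tau(r_0)\|.$$
Thus $\tau(r_0)$ is a vertex of $Z$, and $P\cong P_{m,a+1}$ with $h=m-(a+1)$.

### (R2) A mark given by one vertex

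*Suppose that $\lambda_1$ is proportional to $r\mapsto r(x)$ for some $x\in V$.*

If $-x\in V$, then (R1) applies, so assume $-x\notin V$. No element of $M$ of degree one involves $x$. By Lemma 2, $\{x,v\}$ is therefore a face for every vertex $v\neq x$. So $D=P/\{x\}$ has $R(D)=R$. Put
$$\ell'(r)=\deg r-r(x)-\#\{j\ge2:\lambda_j(r)\ne0\}.$$
This equals $\ell(r)$ if $r(x)=0$, and $\ell(r)+1-r(x)$ otherwise. By Lemma 1(b) it is positive on irreducible relations. It is superadditive, so it is positive on $M\setminus\{0\}$. Hence $D$ is smooth Fano and is marked by $\lambda_2,\dots,\lambda_h$.

Call a wall relation $r$ of $D$ *critical* if $\ell'(r)=1$ and $r(x)\ne0$. It is then irreducible in $M$, and $r(x)=1$. If it occurs at a facet $F\ni x$, Lemma 1(b) gives $r=r^F_{o(x)}$. So at most one critical relation occurs at each facet.

Suppose the vertices $q_i$, $i\in\mathbb Z/6$, project to a hexagon in $D$, and that this hexagon is a summand of $D$ or one of the hexagons of $D\cong P_{m,a}$. Its wall relations lift to
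$$q_{i-1}+q_{i+1}+n_ix=q_i.$$
We claim that all $n_i$ vanish. Those with $n_i\ne0$ are critical. So if $n_3\ne0$, then $n_3=1$ and $n_2=n_4=0$. This gives $q_1+q_4=q_2+q_5=-x$, and Lemma 2 gives $-x\in V$, a contradiction.

Let $D_1,\dots,D_t$ be the indecomposable summands of $D$. As $P$ is indecomposable, $\lambda_1$ is nonzero on each $R(D_i)$. By the claim, no $D_i$ is a hexagon. Critical relations from two different summands would occur at a common facet, so we may assume that they all belong to $D_1$. After distributing the marks of $D$, we can therefore add $\lambda_1$ as a mark on each of $D_2,\dots,D_t$. This gives
$$T(P)=\sum_iT(D_i)+4(t-1)\ge t-4\ge-3.$$

If equality holds, then $D\cong P_{m,a}$ and $h-1=m-a$. All $h$ marks vanish on the hexagon relations, so they are nonzero on $r_0$. Hence $r_0$ is critical and $r_0(x)=1$. Thus $P\cong P_{m+1,a}$ with $h=m+1-a$.

### (R3) and (R4) Isolated coordinates

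*Suppose that some facet $F$ satisfies one of the following conditions.*

- **(R3)** *There is a vertex $y=f-e$ with $e,f\in F$, and only $e$ and $y$ have nonzero $e$-coordinate.*
- **(R4)** *There are distinct $e_1,e_2,f_1,f_2\in F$ such that, with $y=f_1+f_2-e_1-e_2$, the vertices with nonzero $e_1$- or $e_2$-coordinate are exactly $\pm e_1,\pm e_2,\pm y$.*

In case (R3), put $\sigma=\{e\}$, $E=\{y\}$ and $\chi(x)=x_e$. In case (R4), put $\sigma=\{e_1,-e_2\}$, $E=-\sigma$ and $\chi(x)=x_{e_1}-x_{e_2}$. By Lemma 2, $\sigma$ is a face, and no facet containing it meets $E$. The form $\chi$ equals $1$ on $\sigma$ and $0$ on $V\setminus(\sigma\cup E)$. So a relation vanishing on $E$ has $\sum_{v\in\sigma}r(v)=0$. Hence lifting from $D=P/\sigma$ preserves degrees, and $D$ is smooth Fano.

Every vertex $v\notin\sigma\cup E$ gives a vertex of $D$. Indeed, its image is nonzero, so in some facet $G\supset\sigma$ its coordinates on $G\setminus\sigma$ are nonnegative and not all zero. Its coordinates on $\sigma$ sum to $\chi(v)=0$. Its coordinate sum is therefore positive, and $v\in G$.

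Thus $R(D)=\{r:r|_E=0\}$. A complement in $R$ is generated by $r_y^F$ in case (R3), and by the two relations $[e_i]+[-e_i]$ in case (R4). By (2), these generators are sums of degree-one elements of $M$. All marks vanish on them, so the marks restrict to a marking of $D$.

The polytope $D$ is indecomposable. Otherwise let $W$ be the vertex set of a summand that avoids $f$ in case (R3), or $\pm y$ in case (R4). The vertices in $W$ have zero $e$-coordinate, respectively zero $e_1$- and $e_2$-coordinates. So relations among them in $D$ already hold in $P$. The complementary generators vanish on $W$, so $W$ would split off from $P$.

We conclude that $T(P)=T(D)+|\sigma|\ge-3$. Equality requires case (R3) with $D$ a hexagon, and then $P\cong P_{1,1}$ and $h=0$.

## 4. Counting at a special facet

The next proposition completes the induction.

**Proposition 4.** *Let $P$ be an indecomposable marked smooth Fano polytope other than the pentagon. If none of (R1)–(R4) applies, then $T(P)\ge0$.*

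Let $s=\sum_{v\in V}v$. Let $F$ be a special facet, so that $s_e\ge0$ for all $e\in F$. We have
$$\sum_{x\notin F}\deg r_x=\rho+d-\sum_{e\in F}s_e.$$
Since (R2) does not apply, each mark is nonzero on at least two of the $r_x$. Hence $\sum_x\ell_x\le\rho+d-\sum_es_e-2h$, which rearranges to
$$T(P)\ \ge\ \sum_{e\in F}(2+2s_e)+\sum_{x\notin F}(2\ell_x-5).\tag{4}$$
We show that the right side is nonnegative for a suitable special facet.

### 4.1 Children and accounts

A *child* is a vertex $x\notin F$ with $\ell_x=2$ that is opposite to no vertex of $F$. By Lemmas 1(a) and 3(c), its negative coordinates all equal $-1$ and lie in the block of a single leader $y$. We call $x$ a child of $y$, and write $k_y$ for the number of children of $y$. A vertex outside $F$ that is neither a leader nor a child is *free*.

The disjointness argument in the next proof comes from [AN].

**Lemma 5.** *We have $k_y\le|A_y|\le|B_y|$. If $k_y=|B_y|$, then:*

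*(a) for all $e\in B_y$ and $f\in A_y$, the vertex $o_{F_e}(f)$ is a child of $y$ that is negative at $e$;*

*(b) every leader whose block meets $A_y$ is positive on all of $B_y$.*

*Proof.* Put $b=|B_y|$. For a child $x$, let $S=\{e:x_e<0\}\subset B_y$ and $U=\{f:x_f<y_f\}\subset A_y$. For $e\in S$, the vertex
$$x=y+\sum_{c\ne e}(x_c-y_c)\,c$$
is a leader in $F_e$ with block $U$. So $x=o_{F_e}(f)$ for all $(e,f)\in S\times U$, and the rectangles $S\times U$ of different children are disjoint.

The coordinate sum of $x$ in $F_e$ is at most $0$, so $|U|\ge1+b-|S|$. Each rectangle therefore has at least $|S|(1+b-|S|)\ge b$ elements. This gives $k_y\le|A_y|$.

If $k_y=b$, the rectangles cover $B_y\times A_y$, which gives (a). A leader that is negative at $f\in A_y$ and zero at $e\in B_y$ would remain opposite to $f$ in $F_e$, contrary to (a). This gives (b). ∎

Split the right side of (4) into the following *accounts*:

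- each leader $y$ has $\alpha(y)=2|B_y|-3-k_y+\sum_{e\in B_y}2s_e$;
- each free vertex $w$ has $\beta(w)=2\ell_w-5+2\,\#\{e:o(e)=w\}$;
- each $e\in F$ that lies in no block has $2s_e$.

Each $\beta(w)$ is a positive odd integer. Call a leader *small* if $2|B_y|-3-k_y<0$. By Lemma 5, this means $|B_y|=1$ or $|B_y|=k_y=2$. A leader $y=-e$ is excluded because (R1) does not apply. So the small leaders are as follows.

| Type | $y$ | Children | $\alpha(y)$ without the $s$-terms |
|---|---|---|---|
| 0 | $f-e$ | none, and $-e\notin V$ | $-1$ |
| 1 | $f-e$ | $-e$ | $-2$ |
| 2 | $f_1+f_2-e_1-e_2$ | $\{-e_1,-e_2\}$ or $\{y-f_1,\,y-f_2\}$ | $-1$ |

To identify the children, note that a child has coordinate sum at most $-1$, and that in type 2 the rectangles are the two rows or the two columns of $B_y\times A_y$. Lemma 5(a) and (b) apply to types 1 and 2.

### 4.2 Choosing the special facet

Call a pair of vertices $\pm x$ *balanced* in $F$ if $x$ has coordinate sum zero. Both are then leaders, so different balanced pairs have disjoint supports. Define:

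- $N_1(F)$, the number of pairs $\{p,q\}\subset F$ with $-p,-q,-p-q\in V$;
- $N_2(F)$, the total size of the supports of the balanced pairs;
- $N_3(F)$, the number of four-element subsets of $F$ that can be labelled $p,q,f,f'$ so that $p-f$, $p-f'$ and $f+f'-p-q$ are vertices.

**From now on, $F$ is a special facet for which $(N_1,N_2,N_3)$ is lexicographically maximal.** Note that if $s_e=0$, then $F_e$ is also special.

**Lemma 6.** *(a) If $y=f-e$ has type 1 and $s_e=0$, then $-y$ is a leader of type 0 and $s_f>0$.*

*(b) Suppose $y=f_1+f_2-e_1-e_2$ has type 2, is touched only by its children, and $s_{e_1}=s_{e_2}=0$. Then $-y$ is a leader with at most one child. If it has one, then $s_{f_1}+s_{f_2}>0$.*

*Proof.* (a) We first show that $e$ lies in no pair $\{e,q\}$ counted by $N_1$. Otherwise, in $F_e$ the vertex $-e-q=y-f-q$ has degree $2$ and touches the leader $-e=y-f$. Lemma 1(a) excludes $q=f$. So $-q$ also has degree $2$ in $F_e$, and by Lemma 1(a) the vertex $o_{F_e}(q)$ has degree $1$. Then $-e-q$ touches two leaders in $F_e$, contrary to Lemma 3(c).

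If $-y\notin V$, flipping $e$ destroys no balanced pair and creates the balanced pair $\pm e$. This contradicts maximality, so $-y\in V$. Since (R1) does not apply, $-f\notin V$. Hence $-y$ has type 0, and $f$ lies in no pair counted by $N_1$.

Suppose $s_f=0$. Put $F_0=F\setminus\{e,f\}$. Flipping $e$ and then $f$ gives the facet $F_0\cup\{y,-e\}$. Flipping $y$ then gives a special facet $G=F_0\cup\{w,-e\}$.

If $w=-y$, the pair $\{-y,-e\}$ shows that $N_1(G)>N_1(F)$, a contradiction. Otherwise the last flip lowers the degree of $-y$ from $2$ to $1$, so $\pm y$ is balanced in $G$. By maximality its support in $G$ has only two elements. Thus $y=g-w$ with $g\in F_0\cup\{-e\}$, that is, $w=g+e-f$. If $g=-e$, then $w=-f$, which is not a vertex. If $g\in F_0$, then $w$ has coordinate sum $1$ in $F$ but does not lie in $F$. Both are impossible.

(b) Neither $e_i$ lies in a pair $\{e_i,q\}$ counted by $N_1$, because $-e_i-q$ would touch $y$ without being one of its children. Nor does $e_i$ lie in a set counted by $N_3$: we would have $y=f+f'-p-q$, and the leader $p-f$ would violate Lemma 5(b).

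If $-y\notin V$, flipping $e_1$ therefore decreases none of the $N_i$. If the children are $-e_1,-e_2$, the flip creates the balanced pair $\pm e_1$. If they are $y-f_1,y-f_2$, it creates the set $\{y,e_2,f_1,f_2\}$ counted by $N_3$. Hence $-y\in V$.

If the children were $-e_1,-e_2$, the hypotheses would give (R4). So they are $y-f_1,y-f_2$.

A child of $-y$ has $U\ne\emptyset$, so it vanishes at some $e_i$. If it were negative at both $f_1$ and $f_2$, it would touch the two leaders $y-f_1,y-f_2$ in $F_{e_i}$, contrary to Lemma 3(c). So the only possible children of $-y$ are $-f_1$ and $-f_2$.

Flipping $e_1,f_1,f_2$ in turn gives a facet containing $y$, $y-f_1$ and $y-f_2$. There a vertex $-f_i=(y-f_i)-y$ has degree one and is opposite to $y$. So at most one $-f_i$ is a vertex.

Suppose, after relabelling, that $-f_1\in V$. Then $f_2$ lies in no pair counted by $N_1$, and flipping $f_2$ creates such a pair, namely $\{f_1,-y\}$. Hence $s_{f_2}>0$. ∎

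### 4.3 Bridges

A *bridge* is a free vertex $z$ with $\beta(z)=1$ that touches at least two small leaders.

**Lemma 7.** *A bridge has the form $z=-e_1-e_2$, where $y_i=f_i-e_i$ are leaders of type 0 and $e_1,e_2,f_1,f_2$ are distinct. No leader is touched by two bridges.*

*Proof.* By Lemma 3(c), $\ell_z\ge3$. So $\ell_z=3$, and $z$ is opposite to no vertex of $F$. Let $z$ touch the small leaders $y_1,y_2$ at $e_1,e_2$. By Lemma 3(a), $z$ is not negative at any target of a leader that it touches.

Suppose $z_c<0$ for some $c\notin B_{y_1}\cup B_{y_2}$, and put $v=o(c)$. Then $\ell_v\le2$. If $\ell_v=2$, Lemma 3(b) forces $v$ to touch both $y_i$, contrary to Lemma 3(c). If $\ell_v=1$, flipping $e_1,e_2,c$ in turn gives $\ell_z\ge4$. So there is no such $c$.

Flip $e_1$ and $e_2$ to obtain a facet $G$. Then $3\ge|z_{e_1}|+|z_{e_2}|+\ell_z^G$. This holds for every choice of $e_1,e_2$, so all negative coordinates of $z$ in $F$ equal $-1$. Moreover $z$ is a leader in $G$, with coordinate $1$ at both $y_1$ and $y_2$. Its block in $G$ therefore has at least two elements, and by (2) it lies in $A_{y_1}\cup A_{y_2}$.

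If $y_1$ has type 1 or 2, its children vanish at $e_2$. By Lemma 5(a), the vertex opposite in $G$ to any target of $y_1$ is then a child of $y_1$, and so is not $z$. The same holds for $y_2$. Hence both leaders have type 0, with distinct targets. Since $z$ has coordinate sum at most $-2$ in $F$, we get $z=-e_1-e_2$.

If $z'=-e_1-e_3$ were another bridge, then $z+e_2=z'+e_3=-e_1$. Lemma 2 would give $-e_1\in V$, contrary to type 0. ∎

Call $\{e_1,e_2,f_1,f_2\}$ the *frame* of $z$. The bridge is *poor* if $s_{e_1}=s_{e_2}=0$ and no other vertex touches $y_1$ or $y_2$. In that case, for each $i$, exactly one vertex besides $e_i,y_i,z$ has nonzero $e_i$-coordinate.

**Lemma 8.** *Let $z$ be a bridge. The following statements hold, also with the indices $1,2$ exchanged.*

*(a) If a facet $G$ contains the frame, then in $G_{e_1}$ the vertex $z$ has $\ell_z=2$ and is opposite to $f_1$. Consequently, in $F$, a vertex $w$ with $w_{f_1}<0$ and $w_{e_1}=0$ has $\ell_w\ge2|w_{f_1}|+1\ge3$.*

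*(b) If $z$ is poor and $f_1$ lies in the block of a small leader $y'$, then $y'=-y_1$ has type 0. Every vertex touching $y'$ is then free and has $\beta\ge3$.*

*(c) Distinct poor bridges have disjoint frames.*

*Proof.* (a) In $G_{e_1}$, the vertex $z=y_1-f_1-e_2$ has degree $2$ and touches $y_2$. If it were not opposite to $f_1$, it would touch a second leader, contrary to Lemma 3(c). The consequence is Lemma 1(a) applied in $F_{e_1}$.

(b) By (a), $y'_{e_1}\ne0$. So $e_1,y_1,z,y'$ are the only vertices with nonzero $e_1$-coordinate. By (a) again, every vertex other than $y'$ that is negative at $f_1$ has $\ell\ge3$. By Lemma 5(a), $y'$ must have type 0, and so $y'=e_1-f_1$.

Suppose $w$ touches $y'$ and $\beta(w)=1$. Then $\ell_w=3$, $w_{f_1}=-1$, and $w$ is opposite to no vertex of $F$. Its coordinate sum is at most $-2$, so it has another negative coordinate $c$. Since $z$ is poor, $c\ne e_1,e_2$.

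Put $v=o(c)$. Then $\ell_v\le2$ and $v\notin\{y_1,z,y'\}$, so $v_{f_1}\ge0$ and $v_{e_1}=0$. Lemma 3(b) gives $\ell_v=1$. Now work in $F_{e_1}$, where the relations of $v$ and $w$ are unchanged. There $w$ touches the leader $v$ at $c$. It is also negative at $f_1$, whose opposite vertex $z$ has $\ell_z=2$ and $z_c=0$. Lemma 3(b) gives $\ell_w\ge4$, a contradiction.

(c) Let $z'$ be another poor bridge. Lemma 7 gives $e_i\ne e_j'$. Part (b) gives $f_i\ne e'_j$ and $e_i\ne f_j'$. If $f_i=f'_j$, flip $e_i$ and $e'_j$. By (a), both $z$ and $z'$ would then be opposite to $f_i$, which is impossible. ∎

### 4.4 Transfers between accounts

Fix a labelling of the frame of each poor bridge. We make two kinds of transfer.

1. Every free vertex that is not a bridge pays $1$ to each small leader that it touches.
2. Every poor bridge receives $1$. If $s_{f_1}>0$, this is deducted from the term $2s_{f_1}$. If $s_{f_1}=0$, it is paid by a chosen vertex $w$ with $w_{f_1}<0$ and $w_{e_1}=0$, called the *sponsor* of the bridge.

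A sponsor exists. The vertices $f_1$ and $y_1$ each contribute $1$ to $s_{f_1}=0$, while $o(f_1)$ contributes $-1$. So at least two vertices are negative at $f_1$, and at most one of them has nonzero $e_1$-coordinate. A sponsor is free by Lemma 8(a), and it is not a bridge by Lemmas 7 and 8(b).

By Lemma 8(c), each term $2s_e$ suffers at most one deduction, so at least $s_e$ of it remains.

**Lemma 9.** *A free vertex $w$ that is not a bridge pays at most $\beta(w)$ in total.*

*Proof.* Let $\pi$ be the total. We perform a sequence of flips, each at a coordinate where $w$ is nonpositive, and add up the drops in $\ell_w$ given by Lemma 1(a). Only leaders of $F$ and bridges will enter the facet, so $w$ never does.

For each small leader $y$ touched by $w$, choose $e_y\in B_y$ with $w_{e_y}<0$. Draw an arrow $y\to y'$ if $e_{y'}\in A_y$. Each $y$ has at most one outgoing arrow. This is clear for types 0 and 1. If $y$ has type 2 and $y\to y'$, Lemma 5(b) shows that $B_y\subset A_{y'}$, so $y'$ has type 2. The same lemma applied to $y'$ gives $A_y=B_{y'}$.

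The directed cycles are therefore disjoint. Each has length at least two, so their number $\gamma$ satisfies $2\gamma\le\pi$. *Skip* one leader on each cycle. *Postpone* every touched small leader whose block meets the frame of a poor bridge. By poorness and Lemma 8(b), a postponed leader has the form $-y_i=e_i-f_i$ and has no outgoing arrow.

*First stage.* Flip $e_y$ for all the remaining leaders, taking the tail of each arrow before its head. The support of $y$ is intact when its turn comes, so $y$ enters the facet. By (2), this flip increases no coordinate of $w$ at a remaining vertex of $F\setminus B_y$. Hence each flip lowers $\ell_w$ by at least $1$. Afterwards $w$ has coordinate at most $-2$ at $e_y$ for each skipped $y$, because its predecessor on the cycle has been flipped.

*Second stage.* The frames of the poor bridges are still in the facet, and the coordinates of $w$ on them have not increased. Treat these frames one at a time.

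- If $w$ sponsors the bridge $z$, flip $e_1$ and then $f_1$. By Lemma 8(a), this brings in $y_1$ and $z$ and lowers $\ell_w$ by at least $2$. It leaves $e_2,f_2$ in the facet and does not change $w_{f_2}$. If $w$ touches $-y_2$, also flip $f_2$, for a further drop of at least $1$.
- If $w$ does not sponsor $z$, flip $f_i$ for each $-y_i$ that $w$ touches. Each flip gives a drop of at least $1$.

These flips change no coordinate outside the frame. For the final facet $G$ we obtain
$$\ell_w\ge\pi-\gamma+\ell_w^G.\tag{5}$$
The inequality is strict if $w$ sponsors some bridge without touching the corresponding $-y_1$.

If $\gamma\ge1$, then $\ell_w^G\ge3$, so $\beta(w)\ge2\pi-2\gamma+1>\pi$.

If $\gamma=0$, then $\beta(w)\ge2\pi-3$. Since $\beta(w)$ is positive and odd, the only case left is $\pi=2$ and $\beta(w)=1$. As $w$ is not a bridge, it then touches at most one small leader, so it sponsors a bridge. By Lemma 8(b) it does not touch the corresponding $-y_1$. So (5) is strict and $\ell_w\ge4$, contrary to $\beta(w)=1$. ∎

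### 4.5 Proof of Proposition 4

After the transfers, every account is nonnegative, except possibly those of small leaders. We show that each of these is nonnegative or belongs to a group of accounts with nonnegative total. The groups will be disjoint.

*Type 0, touched by a bridge $z$.* Group $z,y_1,y_2$ together. By Lemma 8(b), nothing was deducted from them. Their total is $-1+2s_{e_1}+2s_{e_2}$ plus receipts. If $z$ is poor, it has received $1$. Otherwise some $s_{e_i}$ is positive, or another vertex touches some $y_i$ and has paid $1$.

*Type 0, not touched by a bridge.* The account of $y=f-e$ is at least $-1+s_e$ plus receipts. If some vertex touches $y$, it has paid $1$. Otherwise every vertex other than $y$ has nonnegative $e$-coordinate, and $s_e>0$ because (R3) does not apply.

Leaders of types 1 and 2 are not touched by bridges and suffer no deduction, by Lemmas 7 and 8(b).

*Type 1.* The account of $y=f-e$ is at least $-2+2s_e$, so assume $s_e=0$. By Lemma 6(a), $-y$ has type 0 and $s_f\ge1$. No bridge touches $-y$, since Lemma 8(a) would then give $\ell_{-e}\ge3$. Nothing was deducted at $f$, since Lemma 8(b) would then force $y$ to have type 0.

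Group $y$ and $-y$ together. Their total is $-3+2s_f$ plus receipts. It could be negative only if $s_f=1$ and nothing was received. Then all vertices other than $\pm e,\pm y,f$ have nonnegative $e$- and $f$-coordinates. These five vertices sum to $f$, so $s_e=0$ and $s_f=1$ force all those coordinates to vanish. Then $P$ is the pentagon or is decomposable, contrary to assumption.

*Type 2.* If the account of $y$ is negative, it equals $-1$ and Lemma 6(b) applies. Then $-y$ is a leader that is not small, and its account is at least $1-k_{-y}+s_{f_1}+s_{f_2}\ge1$. Group $y$ and $-y$ together.

Hence the right side of (4) is nonnegative. This proves Proposition 4, and with it Theorem D. ∎

## 5. Proofs of Theorems A, B and C

**Theorem A.** Apply Theorem D with the empty marking. It gives $3\rho\le4d+3$, with equality only for $P_{m,m}$. Conversely, $P_{m,m}$ is indecomposable and attains the bound. ∎

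**Theorem B.** Dimension and Picard number are additive in products, so consider an indecomposable factor other than $S_3$. In dimensions one and two it has $\rho=1<5/3$ and $\rho\le3<10/3$ respectively. In dimension $d\ge3$, Theorem A gives $\rho\le4d/3+1\le5d/3$, with equality throughout exactly for $X_1$. This proves the first statement.

For the second, write $X=S_3^j\times Y$, where $Y$ has no factor $S_3$. Then $2\dim Y-k=\rho_Y\le\frac53\dim Y$, so $\dim Y\le3k$. ∎

**Theorem C.** A hexagon as in (R1) makes $X$ a toric $S_3$-bundle. So it suffices to show that an indecomposable $P$ with no such hexagon and with the empty marking satisfies
$$T(P)\ge\min(0,d-6).$$
We use induction on $d$. Neither (R1) nor (R2) applies to $P$. The bound holds for the pentagon and in the situation of Proposition 4.

In case (R3), $D$ has no such hexagon either, and $T(P)=T(D)+1$ gives the bound.

In case (R4), $T(P)=T(D)+2$. If this is negative, Theorem D shows that $D$ is the hexagon or some $P_{m,m}$. A hexagon of $D$ that avoids the images of $\pm y$ lifts to a hexagon of $P$, so $m=1$ in the second case. Thus $(d,T(P))$ is $(4,-2)$ or $(5,-1)$, and the bound holds. ∎

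## References

[AJP] B. Assarf, M. Joswig, A. Paffenholz, *Smooth Fano polytopes with many vertices*, Discrete Comput. Geom. 52 (2014). arXiv:1209.3186.

[AN] B. Assarf, B. Nill, *A bound for the splitting of smooth Fano polytopes with many vertices*, J. Algebraic Combin. 43 (2016). arXiv:1409.7303.

[C1] C. Casagrande, *The number of vertices of a Fano polytope*, Ann. Inst. Fourier 56 (2006). arXiv:math/0411073.

[C2] C. Casagrande, *Contractible classes in toric varieties*, Math. Z. 243 (2003).

[C3] C. Casagrande, *Toric Fano varieties and birational morphisms*, Int. Math. Res. Not. (2003). arXiv:math/0112007.

[CLS] D. Cox, J. Little, H. Schenck, *Toric Varieties*, American Mathematical Society, 2011.

[HN] Z. He, B. Nill, *Gorenstein toric Fano $d$-varieties have Picard ranks at most $2d$*, arXiv:2611.21074.

[Ø1] M. Øbro, *An algorithm for the classification of smooth Fano polytopes*, arXiv:0704.0049.

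[Ø2] M. Øbro, *Classification of terminal simplicial reflexive $d$-polytopes with $3d-1$ vertices*, Manuscripta Math. 125 (2008).
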